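\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
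\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ta}{\tilde{\alpha}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\LC}{LC}

\title[Tropical curves and cocycles of algebraic actions]%
{Tropical curves, $\Sigma$-invariants, and cocycles of algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cocycles of an expansive and mixing action of $\Z^d$,
$d\ge 2$, by automorphisms of a compact abelian group $X$. Katok and
Schmidt proved that every real-valued H\"older cocycle is cohomologous
to a homomorphism. The corresponding problem for the circle, which goes
back to work of Schmidt from 1995, is whether every H\"older cocycle is
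cohomologous to an affine one. We solve this problem. The answer is
negative precisely when the dual module has two associated primes,
possibly equal, which define curves in positive characteristic and are
exchanged by inversion of the torus. This happens already for a
five-term shift over $\F_2$.

For totally disconnected $X$ we also treat cocycles with values in an
arbitrary discrete group. If the tropicalizations of the associated
curves contain no two opposite rays, these cocycles are classified by
the homomorphisms from one explicit metabelian group. Otherwise there is
no universal cocycle, and non-abelian free groups appear. As a
consequence, the action is continuously cocycle superrigid if and only
if its dual module has depth at least two at every maximal ideal of its
support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
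Let $d\ge 2$, and let $\alpha$ be an expansive and mixing action of
$\Z^d$ by automorphisms of a compact abelian group $X$. A \emph{cocycle}
with values in a topological group $H$ is a continuous map
$c\colon \Z^d\times X\to H$ such that
\[
c(n+n',x)=c(n,\alpha^{n'}x)\,c(n',x).
\]
Two cocycles are \emph{cohomologous} if
$c'(n,x)=b(\alpha^nx)c(n,x)b(x)^{-1}$ for a continuous transfer function
$b\colon X\to H$.

For $H=\R$, Katok and Schmidt \cite{KS} showed that every H\"older
cocycle is cohomologous to a homomorphism $\Z^d\to\R$. For the circle
$\T=\R/\Z$ this is no longer true, because of the \emph{affine}
cocycles, those for which each $c(n,\cdot)$ is a constant plus a
character of $X$. Schmidt \cite{Sc-rig} studied these cocycles and
proved that, for certain actions, they account for all the H\"older
cohomology. His work leaves the following \emph{affine rigidity
problem}: is every $\T$-valued H\"older cocycle of $\alpha$ cohomologous
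to an affine cocycle?

We show that the answer is no in general, and we determine all the
actions for which it is yes (Theorem~\ref{thm:A}). The criterion
involves only the curves in positive characteristic that are associated
to the dual module of $X$. The tropicalizations of the same curves
govern the cocycles with values in non-abelian discrete groups
(Theorem~\ref{thm:B}).

\subsection{The ingredients of the proof}
A point of $X$ is a configuration on the lattice $\Z^d$. Suppose that
$X$ is totally disconnected. Translation by a configuration that
vanishes on a half-space then lifts canonically to every skew product
over $X$ with discrete fiber. Two such lifts commute, unless perhaps the
two half-spaces are opposite. This is the holonomy method of Katok,
Ni\c{t}ic\u{a}, and T\"or\"ok \cite{KNT}, who use it for Anosov actions
without opposite Lyapunov exponents.

Here opposite half-spaces cannot be excluded, and the new step is to
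decide when their lifts commute. Proposition~\ref{prop:commute} shows
that they do, unless each of the two directions comes from a place at
infinity of an associated curve. When both directions are of this kind,
we construct skew products whose lifts generate free products. The
construction is a locally compact form of the amalgam argument of Bieri
and Strebel \cite{BS80}. For abelian $H$ the commutator of two lifts is
an invariant bilinear form, and it can be nonzero only if one associated
curve is the inverse of another.

\subsection{Cocycles of higher rank actions}
The triviality of real cocycles over higher rank abelian actions was
established by Katok and Spatzier \cite{KSp} for the standard Anosov
actions, and by Katok and Schmidt \cite{KS} in the present setting.
Schmidt \cite{Sc-sft} proved the triviality of cocycles over shifts of
finite type that have many homoclinic points and a specification
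property, and he introduced fundamental cocycles in \cite{Sc-tile}. More
recent work treats shifts over one-ended groups \cite{CJ}, shifts of
graph homomorphisms \cite{CGHO}, and strongly irreducible shifts
\cite{CT}. The algebraic actions of main interest here, such as
Ledrappier's shift \cite{Le}, have zero entropy and no nonzero
homoclinic points, so arguments by specification do not apply to them.

Valuations entered the theory of modules over $\Z[\Z^d]$ through the
$\Sigma$-invariant of Bieri and Strebel \cite{BS80,BS81}; see also
\cite{BG}. Einsiedler, Lind, Miles, and Ward \cite{ELMW} used such
invariants to describe the non-expansive half-spaces of algebraic
actions. The description of actions attached to curves by means of local
fields is taken from \cite{KiS,EL}.

\subsection{The main theorem}
Let $R=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, and let $f\mapsto f^*$ be the
involution of $R$ with $(u^n)^*=u^{-n}$. The dual group $M$ of $X$ is a
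finitely generated $R$-module.

\begin{definition}
\label{def:curve}
A \emph{curve of $M$} is an associated prime $\fp$ of $M$ such that
$R/\fp$ has positive characteristic and Krull dimension one. We say that
$M$ has a \emph{mirror pair} if there is a curve $\fp$ of $M$ such that
$\fp^*$ is also a curve of $M$. The case $\fp^*=\fp$ is allowed.
\end{definition}

\begin{theoremalph}[Theorems~\ref{thm:affine} and~\ref{thm:heis}]
\label{thm:A}
Let $\alpha$ be an expansive and mixing $\Z^d$-action, $d\ge2$, by
automorphisms of a compact abelian group $X$ with dual module $M$.
\begin{enumerate}
\item If $M$ has no mirror pair, then every $\T$-valued H\"older cocycle
is cohomologous to an affine cocycle, with a H\"older transfer function.
The group of H\"older cohomology classes is isomorphic to
$\Hom(\Z^d,\T)\oplus H^1(\Z^d;M)$.
\item If $M$ has a mirror pair, then there are infinitely many locally
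constant $\T$-valued cocycles, no two of which have a difference
cohomologous to an affine cocycle.
\end{enumerate}
\end{theoremalph}

Example~\ref{ex:five} gives a non-affine class that can be checked by
hand.

\subsection{Cocycles with values in discrete groups}
A \emph{direction} is an epimorphism $\chi\colon\Z^d\to\Z$. A discrete
valuation $v$ on the fraction field $K(\fp)$ of $R/\fp$ gives a
homomorphism $\chi_v(n)=v(u^n)$. If $\chi_v$ is a positive multiple of
$\chi$, we say that $v$ \emph{has direction $\chi$}. Let $D(M)$ be the
finite set of directions of the valuations of $K(\fp)$, as $\fp$ runs
over the curves of $M$. Thus $D(M)$ lists the rays of the
tropicalizations of these curves. Let $M_1\subseteq M$ be the submodule
of elements killed by a power of the product of the curves of $M$, and
set
\[
\Gamma_M=\Ext^d_R(M,R),\qquad \pi_M=\Gamma_M\rtimes\Z^d .
\]
Following \cite{Sc-tile}, a cocycle $c_0$ with values in a discrete
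group $H_0$ is \emph{fundamental} if every cocycle with values in a
discrete group $H$ is cohomologous to $\theta\circ c_0$ for some
homomorphism $\theta\colon H_0\to H$.

\begin{theoremalph}[Theorem~\ref{thm:discrete}]
\label{thm:B}
Let $\alpha$ be as in Theorem~\ref{thm:A}, with $X$ totally
disconnected. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D(M)\cap -D(M)=\emptyset$.
\item The metabelian group $M_1\rtimes\Z^d$ is finitely presented.
\item The action $\alpha$ has a fundamental cocycle.
\item Every cocycle with values in a discrete group is cohomologous to
one with values in a subgroup that contains no non-abelian free group.
\end{enumerate}
When these conditions hold, there is a fundamental cocycle $c_M$ with
values in $\pi_M$. For every discrete group $H$, the map
$\theta\mapsto\theta\circ c_M$ is a bijection from conjugacy classes of
homomorphisms $\pi_M\to H$ to cohomology classes of $H$-valued cocycles.
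\end{theoremalph}

The equivalence of (i) and (ii) is the theorem of Bieri and Strebel. For
Ledrappier's shift, $\pi_M$ is the characteristic $2$ version of
Baumslag's finitely presented metabelian group \cite{Ba}.

\begin{corollary}[Corollary~\ref{cor:super}]
\label{cor:super-intro}
Let $X$ be totally disconnected. Every cocycle with values in a discrete
group is cohomologous to a homomorphism if and only if
$\depth M_\fm\ge2$ for all maximal ideals $\fm$ in the support of $M$.
\end{corollary}

\subsection{Further directions}
The classes in Theorem~\ref{thm:A}(2) come from Heisenberg groups over
local fields. We do not compute the whole cohomology group in that case.

\begin{question}
Do the affine cocycles and the cocycles of \S\ref{subsec:heis} generate
a subgroup of finite index in the $\T$-valued H\"older cohomology?
\end{question}

\subsection{Organization}
Section~\ref{sect:half} contains the commutative algebra. In
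Section~\ref{sect:hol} we define the holonomies and prove the
commutation criterion. Theorem~\ref{thm:A} is proved in
Section~\ref{sect:circle}. Theorem~\ref{thm:B} and its corollary are
proved in Section~\ref{sect:discrete}.

\section{Half-spaces and valuations}
\label{sect:half}

In this section we use valuations to measure the supply of
configurations that vanish on a half-space.

\subsection{Algebraic actions}
\label{subsec:alg}
Throughout, $d\ge2$ and $\alpha$ is expansive and mixing. We regard both
$X$ and $M$ as $R$-modules, with $u^nx=\alpha^nx$ and
$\langle fm,x\rangle=\langle m,fx\rangle\in\T$. We use the following
facts from \cite[Ch.~II]{Sc-book}. Expansiveness implies that $M$ is
finitely generated. Mixing means that no associated prime of $M$
contains $u^n-1$ with $n\ne0$. In particular, no maximal ideal is
associated to $M$, and $\Z^d$ acts freely on $M\setminus\{0\}$. The
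group $X$ is totally disconnected if and only if $M$ is $\Z$-torsion,
and in that case finite generation of $M$ implies expansiveness.

The associated primes of $M_1$ are the curves of $M$, and those of
$M/M_1$ are the remaining associated primes of $M$.

We will also use Poincar\'e duality,
$H^i(\Z^d;V)\cong H_{d-i}(\Z^d;V)$; see \cite[\S VIII.10]{Br}. It shows
that $H^i(\Z^d;V)=0$ for $i<d$ whenever $V$ is induced from the trivial
subgroup.

\subsection{Half-space filtrations}
Fix generators $m_1,\dots,m_l$ of $M$. For $W\subseteq\Z^d$, let $M(W)$
be the subgroup generated by the $u^nm_j$ with $n\in W$, and let
$X(W)\subseteq X$ be its annihilator. We say that the elements of $X(W)$
\emph{vanish on $W$}. Let $Q_r=[-r,r]^d\cap\Z^d$. Every neighborhood of
$0$ contains some $X(Q_r)$, and these subgroups are open if $X$ is
totally disconnected.

Let $\chi$ be a direction. Choose $n_\chi$ with $\chi(n_\chi)=1$, and
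put $t=u^{n_\chi}$. The ring $R_\chi=\Z[\ker\chi][t]$ is Noetherian, and
$M(\chi\ge s)=t^sM(\chi\ge0)$ is a finitely generated $R_\chi$-module.
Set
\[
X_\chi=\bigcup_{s\in\Z}X(\chi\ge s).
\]
Since $\alpha^nX(\chi\ge s)=X(\chi\ge s-\chi(n))$, this is an
$R$-submodule of $X$, and $\alpha^ny\to0$ as $\chi(n)\to\infty$ for each
$y\in X_\chi$.

\begin{lemma}
\label{lem:AR}
Let $M'\subseteq M$ be a submodule, with any finite generating set, and
let $q\colon X\to X'$ be the dual epimorphism. There is a constant $C$
such that, for all $s$,
\[
M'(\chi\ge s+C)\subseteq M'\cap M(\chi\ge s)\subseteq M'(\chi\ge s-C).
\]
Consequently, $X'(\chi\ge s-C)\subseteq q(X(\chi\ge s))$ and
$q(X_\chi)=X'_\chi$.
\end{lemma}

\begin{proof}
Both $M'(\chi\ge0)$ and $M'\cap M(\chi\ge0)$ are finitely generated over
$R_\chi$. This gives the inclusions for $s=0$, and we multiply by $t^s$.
A character of $M'$ that kills $M'\cap M(\chi\ge s)$ extends to a
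character of $M$ that kills $M(\chi\ge s)$, which gives the last
assertion.
\end{proof}

\subsection{Valuations}
The next lemma is the easy half of the description of the
$\Sigma$-invariant by valuations \cite{BS81}. It holds for all $d\ge1$
and all finitely generated modules, mixing or not.

\begin{lemma}
\label{lem:krull}
Let $m\in M$, and let $\fp\supseteq\ann(m)$ be a prime such that
$K(\fp)$ has positive characteristic and has a valuation $v$ of
direction $\chi$. Then $m\notin M(\chi\ge s)$ for large $s$.
\end{lemma}

\begin{proof}
Otherwise $m\in\bigcap_st^sM(\chi\ge0)$. By Krull's intersection
theorem, $(1-ta)m=0$ for some $a\in R_\chi$. Then $ta=1$ in $K(\fp)$,
whereas $v(ta)>0$.
\end{proof}

Let $\fp\in\Ass M$ be such that $R/\fp$ has characteristic $p>0$. Choose
a normal projective variety over $\F_p$ with function field $K(\fp)$.
Let $\cV(\fp)$ be the finite set of valuations attached to the prime
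divisors along which some $u_i$ has a zero or a pole. For every $s$, the
set
\begin{equation}
\label{eq:RR}
\{f\in R/\fp \mid v(f)\ge-s\text{ for all }v\in\cV(\fp)\}
\end{equation}
lies in a Riemann--Roch space, and so is finite. It follows that
\begin{equation}
\label{eq:span}
\{\xi\in\R^d\mid \chi_v(\xi)\ge0\text{ for all }v\in\cV(\fp)\}=\{0\}.
\end{equation}
Indeed, this rational cone would otherwise contain a lattice point
$n\neq0$. The positive powers of $u^n$ would then form a finite subset
of $R/\fp$, contrary to mixing.

\begin{lemma}
\label{lem:trop}
\leavevmode
\begin{enumerate}
\item Let $m\in M$ be a nonzero $\Z$-torsion element. There is a
constant $C$ such that $u^nm\in M(Q_r)$ implies $|n|\le C(r+1)$.
\item If $X$ is totally disconnected, then
$\sum_{\psi\ne\pm\chi}X_\psi$ is dense in $X$ for every direction
$\chi$.
\item If $X$ is totally disconnected, there is a finite set $S$ of
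directions such that $\sum_{\chi\in S}X(\chi\ge-s)$ is open in $X$ for
every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be a nonzero torsion element. Choose $\fp\in\Ass(Rm)$, and let
$S_m$ be the set of directions of the valuations in $\cV(\fp)$. By
Lemma~\ref{lem:krull}, there is an $s$ with $m\notin M(\psi\ge s)$ for
all $\psi\in S_m$.

(1) If $u^nm\in M(Q_r)$, then $m\in M(\psi\ge-\psi(n)-r\|\psi\|_1)$.
Hence $\psi(n)>-s-r\|\psi\|_1$ for all $\psi\in S_m$, and
\eqref{eq:span} gives the bound.

(2) Since $d\ge2$, formula \eqref{eq:span} shows that $S_m$ contains
some $\psi\ne\pm\chi$, and $m$ does not annihilate $X_\psi$. Thus the
sum has trivial annihilator.

(3) Let $S$ consist of the directions of all $v\in\cV(\fp)$ with
$\fp\in\Ass M$. The sum is compact, so it suffices to show that its
annihilator $\bigcap_{\chi\in S}M(\chi\ge-s)$ is finite for every $s$.
By Lemma~\ref{lem:AR}, this property of a module does not depend on the
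generators, and it passes to submodules and to extensions. It holds for
$R/\fp$ with $\fp\in\Ass M$, by \eqref{eq:RR}, and hence for finitely
generated torsion-free $R/\fp$-modules. Now $M$ embeds in a finite sum
of finitely generated $\fp$-coprimary modules with $\fp\in\Ass M$. Each
of these is filtered by the submodules killed by the powers of $\fp$,
and the successive quotients are torsion-free over $R/\fp$.
\end{proof}

\subsection{Directions outside \texorpdfstring{$D(M)$}{D(M)}}
The following approximation lemma is where curves behave differently
from varieties of higher dimension. We need a special case of
Grothendieck's finiteness theorem \cite[Thm.~9.5.2]{BrSh}. Let $\fa$ be
an ideal in a regular Noetherian ring, and let $N$ be a finitely
generated module. If no associated prime $\fq$ of $N$ satisfies
$\height((\fa+\fq)/\fq)=1$, then the local cohomology module
$H^1_\fa(N)$ is finitely generated.

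\begin{lemma}
\label{lem:approx}
Let $X$ be totally disconnected, and let $\chi\notin D(M)$. There is a
$k_0\ge0$ with the following property. For every $k\ge1$, the group
$X(\chi\ge-k_0)$ lies in the closure of the sum of the groups
\[
X\bigl(\{\chi\ge0\}\cup\{\chi\ge-k,\ \psi\ge s\}\bigr),
\qquad \psi\ne\pm\chi,\quad s\in\Z .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\Z[\ker\chi]$, $M^+=M(\chi\ge0)$, and $N=M/M^+$. The kernel
of $t^k$ on $N$ is $N_k=M(\chi\ge-k)/M^+$. It is generated over
$\Lambda$ by the elements $t^{-i}m_j$ with $1\le i\le k$. Let
$N^{\mathrm f}$ be the union of the finite $\Lambda$-submodules of $N$.
This is an $R_\chi$-module, and we first show that it is finite.

The module $N^{\mathrm f}\cap N_1$ is finite, because $N_1$ is
Noetherian. Its annihilator $\fa\subseteq R_\chi$ has finite index and
contains $t$. We have $\fa(N^{\mathrm f}\cap N_k)\subseteq N_{k-1}$, and
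so $N^{\mathrm f}\subseteq H^0_\fa(N)$. Since $H^0_\fa(M)=0$, the latter
module embeds in $H^1_\fa(M^+)$. It therefore suffices to show that
$H^1_\fa(M^+)$ is finitely generated.

If it is not, there is a $\fq\in\Ass M^+$ with
$\height((\fa+\fq)/\fq)=1$. Here $\fq=\fp\cap R_\chi$ for some
$\fp\in\Ass M$. As $\fa$ has finite index, the affine domain
$R_\chi/\fq$ has dimension one, so $\fp$ is a curve of $M$. Let $v$ be a
place of $K(\fp)$ centered at a maximal ideal containing $\fa+\fq$. Then
$v\ge0$ on $R_\chi$ and $v(t)>0$. Hence $v$ has direction $\chi$, a
contradiction.

Choose $k_0$ with $N^{\mathrm f}\subseteq N_{k_0}$. Let $m\in M$
annihilate all the groups in the statement. We must show that
$m\in M(\chi\ge-k_0)$. The image $\bar m$ of $m$ in $N$ lies in $N_k$.
Every direction $\psi_0$ of the lattice $\ker\chi$ extends to a
direction $\psi\ne\pm\chi$ with $\psi(n_\chi)=0$. Thus
$\bar m\in N_k(\psi_0\ge s)$ for all $\psi_0$ and all $s$.

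Suppose that $\Lambda\bar m$ is infinite. Then $\ann(\bar m)$ lies in a
non-maximal prime of $\Lambda$ of positive residue characteristic. In
its residue field some monomial is transcendental, so there is a
discrete valuation $v$ with $\chi_v\ne0$. This contradicts
Lemma~\ref{lem:krull}, applied to the $\Lambda$-module $N_k$. Hence
$\bar m\in N^{\mathrm f}\subseteq N_{k_0}$.
\end{proof}

\subsection{Factors attached to curves}
\label{subsec:adelic}
Let $\fp$ and $\fp'$ be curves of $M$, possibly equal, and put
$\cO=R/(\fp\cap\fp')$. Then $M$ contains a copy of $\cO$. Indeed, if
$\fp\ne\fp'$ are the annihilators of $m$ and $m'$, then $Rm\cap Rm'=0$,
and $m+m'$ has annihilator $\fp\cap\fp'$. Let $q\colon X\to X'$ be the
dual epimorphism.

The total ring of fractions $K$ of $\cO$ is a product of one or two
global function fields. Let $\cV$ be the set of its places $v$ with
$\chi_v\ne0$, and let $\A=\prod_{v\in\cV}K_v$ be the product of the
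completions. The ring $\cO$ has finite index in its normalization, which
is the ring of $\cV$-integers. Hence $\cO$ is discrete and cocompact in
$\A$.

Take a character of the adeles of $K$ that is trivial on $K$ and
nontrivial on each completion, and let $\lambda\colon\A\to\T$ be its
restriction. The pairing $\lambda(ab)$ makes $\A$ self-dual. Since $K$
is its own annihilator in the adeles \cite[Ch.~IV, \S2]{We}, the
annihilator $\Gamma'$ of $\cO$ in $\A$ is a fractional ideal, that is, a
finitely generated $\cO$-submodule of $K$ containing a unit of $K$. Thus
\[
X'=\A/\Gamma',
\]
with $\alpha^n$ acting as multiplication by $u^n$. Suppose that $v$ has
direction $\chi$. As $\lambda$ vanishes near $0$, the image of $K_v$
lies in $X'_\chi$. Moreover, for each $s$, the elements of $K_v$ of
sufficiently large valuation map into $X'(\chi\ge s)$.

\section{Holonomy}
\label{sect:hol}

Throughout this section, $X$ is totally disconnected and $H$ is a
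discrete group.

\subsection{Bundles}
An \emph{$H$-bundle} is a principal right $H$-bundle $P\to X$, together
with an action $\ta$ of $\Z^d$ by $H$-equivariant homeomorphisms
covering $\alpha$. Such a bundle has a continuous section, which
identifies $P$ with $X\times H$ and $\ta$ with a skew product,
\[
\ta^n(x,h)=(\alpha^nx,\,c(n,x)h).
\]
Isomorphism classes of $H$-bundles correspond in this way to cohomology
classes of cocycles. A \emph{morphism} $P\to P'$ along a homomorphism
$\theta\colon H\to H'$ is a continuous, $\Z^d$-equivariant map $\phi$
over $X$ with $\phi(ph)=\phi(p)\theta(h)$. One exists if and only if
$c'$ is cohomologous to $\theta\circ c$.

\subsection{Lifting translations}
Fix a trivialization of $P$. For $y\in X$, put
$\tau(y)(x,h)=(x+y,h)$ and
$\tau_n(y)=\ta^{-n}\tau(\alpha^ny)\ta^n$, so that
\begin{equation}
\label{eq:taun}
\tau_n(y)(x,h)=\bigl(x+y,\ c(n,x+y)^{-1}c(n,x)h\bigr).
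\end{equation}
For each $n$, this is a continuous action of $X$ on $P$ that commutes
with $H$.

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. Choose $\rho$ such
that the functions $c(\pm e_i,\cdot)$ are invariant under $X(Q_\rho)$,
and set
\[
Z(y)=\{n\in\Z^d\mid y\text{ vanishes on }n+Q_\rho\}.
\]
The cocycle identity gives $\tau_{n\pm e_i}(y)=\tau_n(y)$ for
$n\in Z(y)$. Hence $\tau_n(y)$ is constant along lattice paths in
$Z(y)$.

Put $\rho_\chi=\rho\|\chi\|_1$. If $y\in X(\chi\ge s)$, then $Z(y)$
contains the half-space $\{\chi\ge s+\rho_\chi\}$, which is connected by
lattice paths. We may therefore define the \emph{holonomy}
\begin{equation}
\label{eq:hol}
L_\chi(y)=\tau_n(y)\qquad
\text{for } y\in X(\chi\ge s)\text{ and }\chi(n)\ge s+\rho_\chi .
\end{equation}
The map $L_\chi$ is a homomorphism on $X_\chi$, and it restricts to a
continuous action of each $X(\chi\ge s)$. Let $\cG(P)$ be the group
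generated by all the holonomies.

\begin{lemma}
\label{lem:hol}
\leavevmode
\begin{enumerate}
\item \label{h1}
$\ta^nL_\chi(y)\ta^{-n}=L_\chi(\alpha^ny)$.
\item \label{h2}
Morphisms intertwine the holonomies. In particular, the holonomies do
not depend on the trivialization. If $P$ is the pullback of $P'$ along a
map $q$ as in Lemma~\ref{lem:AR}, then $L_\chi(y)$ covers $L_\chi(qy)$.
\item \label{h3}
If $\psi\ne-\chi$, then $L_\chi(y)$ and $L_\psi(z)$ commute.
\item \label{h4}
If $y\in X(\chi\ge s)$ and $z\in X(-\chi\ge s')$ with
$s+s'\le-2\rho_\chi$, then $L_\chi(y)$ and $L_{-\chi}(z)$ commute.
\item \label{h5}
The group $\cG(P)$ contains $\tau(U)$ for some open subgroup $U$ of $X$,
and every translation of $X$ is covered by an element of $\cG(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{h1} and the statement on pullbacks follow from the
definitions. A morphism has the form $(x,h)\mapsto(x,b(x)\theta(h))$
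with $b$ locally constant. It therefore intertwines the maps $\tau(z)$
for small $z$. Since $\alpha^ny\to0$ as $\chi(n)\to\infty$, this gives
\eqref{h2}. In \eqref{h3} and \eqref{h4}, a single $n$ can be used in
\eqref{eq:hol} for both holonomies.

By \eqref{eq:hol} with $n=0$, we have $L_\chi=\tau$ on
$X(\chi\ge-\rho_\chi)$. Lemma~\ref{lem:trop}(3) now provides $U$. The
image of $\cG(P)$ in $X$ is thus open. It is dense by
Lemma~\ref{lem:trop}(2), and so it equals $X$.
\end{proof}

\subsection{A commutation criterion}

\begin{proposition}
\label{prop:commute}
Let $Y\subseteq X$ be a closed invariant subgroup on which $\alpha$ is
mixing, and let $\widehat Y$ be its dual module. If
$\chi\notin D(\widehat Y)$, then $L_\chi(y)$ commutes with
$L_{-\chi}(z)$ for all $y\in Y\cap X_\chi$ and all $z\in X_{-\chi}$.
\end{proposition}

\begin{proof}
Use the images of the $m_j$ as generators of $\widehat Y$, so that
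$Y(W)=Y\cap X(W)$. Let $k_0$ be given by Lemma~\ref{lem:approx} for $Y$.
By Lemma~\ref{lem:hol}\eqref{h1}, we may translate $y$ and $z$
simultaneously and assume that $y\in Y(\chi\ge-k_0)$. Choose $j\ge1$
such that $L_{-\chi}(z)=\tau_n(z)$ whenever $\chi(n)\le-j$, and put
$k=j+\rho_\chi$.

The elements $y'\in Y(\chi\ge0)$ for which $L_\chi(y')$ commutes with
$L_{-\chi}(z)$ form a closed subgroup. By Lemma~\ref{lem:approx}, it is
enough to show that this subgroup contains every $y'\in Y(\chi\ge0)$
that also vanishes on $\{\chi\ge-k,\ \psi\ge s\}$, for some $s$ and some
$\psi\ne\pm\chi$. For such an element,
\[
Z(y')\supseteq\{\chi\ge\rho_\chi\}\cup\{\chi\ge-j,\ \psi\ge s+\rho_\psi\}.
\]
Take a lattice path along which $\chi$ increases, starting on the
hyperplane $\{\chi=-j\}$ and ending in $\{\chi\ge\rho_\chi\}$. Since
$\psi$ is unbounded on $\ker\chi$, some translate of this path by an
element of $\ker\chi$ lies in $Z(y')$. Let $n$ be the starting point of
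the translate. Then $L_\chi(y')=\tau_n(y')$ and
$L_{-\chi}(z)=\tau_n(z)$, and these two maps commute.
\end{proof}

\section{Circle-valued cocycles}
\label{sect:circle}

We prove Theorem~\ref{thm:A}(1) for locally constant cocycles in
\S\ref{subsec:lc}, and in general in \S\ref{subsec:holder} and
\S\ref{subsec:affine}. The second part of the theorem is proved in
\S\ref{subsec:heis}.

\subsection{Locally constant cocycles}
\label{subsec:lc}

\begin{proposition}
\label{prop:lc}
Suppose that $X$ is totally disconnected and $M$ has no mirror pair.
Then every locally constant $\T$-valued cocycle is cohomologous to an
affine cocycle, with a locally constant transfer function.
\end{proposition}

\begin{proof}
Give $\T$ the discrete topology, and let $P$ be the bundle of the
cocycle $c$. We first show that $\cG(P)$ is abelian.

Let $y\in X_\chi$ and $z\in X_{-\chi}$. The commutator of $L_\chi(y)$
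and $L_{-\chi}(z)$ has the form $(x,h)\mapsto(x,h+b(x))$, with $b$
locally constant. It commutes with $L_\psi(X_\psi)$ for
$\psi\neq\pm\chi$, by Lemma~\ref{lem:hol}\eqref{h3}. By
Lemma~\ref{lem:trop}(2), the function $b$ is invariant under a dense
subgroup, so it is a constant $B(y,z)$. Constants commute with all
holonomies and with $\ta$. Hence $B$ is biadditive and
$B(u^ny,u^nz)=B(y,z)$, that is,
\[
B(fy,z)=B(y,f^*z)\qquad\text{for all }f\in R.
\]

Let $J=\ann(M_1)$, and let $Y\subseteq X$ be the annihilator of $M_1$.
Then $JX\subseteq Y$, and $\widehat Y=M/M_1$ has no curves.
Proposition~\ref{prop:commute}, applied to $\chi$ and to $-\chi$, gives
$B(fy,z)=B(y,fz)=0$ for $f\in J$. Thus $B(fy,z)=0$ for all $f\in J+J^*$.

A non-maximal prime containing $J+J^*$ would give a mirror pair. So the
ring $R/(J+J^*)$ is finite, and $t^j-1\in J+J^*$ for arbitrarily large
$j$. For such $j$ we have $B(y,z)=B(t^jy,z)$, and this vanishes for
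large $j$ by Lemma~\ref{lem:hol}\eqref{h4}. Hence $\cG(P)$ is abelian.

The group $\cG'$ generated by $\cG(P)$ and $\T$ is abelian. It acts
transitively on $P$ by Lemma~\ref{lem:hol}\eqref{h5}, and therefore
simply transitively. So $\cG'$ is an extension of $X$ by $\T$. Since
$\T$ is divisible, the section $\tau$ over $U$ extends to a homomorphic
section $\sigma\colon X\to\cG'$. We have
$\ta^n\sigma(x)\ta^{-n}=\sigma(\alpha^nx)+a_n(x)$, where
$a_n\colon X\to\T$ is a homomorphism that vanishes near $0$. With
respect to the continuous section $x\mapsto\sigma(x)(0,0)$ of $P$, the
cocycle is $a_n(x)+c(n,0)$.
\end{proof}

\subsection{H\"older functions}
\label{subsec:holder}
From now until the end of this section, $X$ need not be totally
disconnected. As in \cite{KS}, a continuous function $f$ from $X$ to
$\R$ or $\T$ is \emph{H\"older} if there are a neighborhood $O$ of $0$
and constants $C>0$ and $0<\omega<1$ such that, for all $r\ge 0$,
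\[
|f(x+y)-f(x)|\le C\omega^r
\qquad\text{whenever }\alpha^ny\in O\text{ for all }n\in Q_r .
\]
Let $\cH_\R$ and $\cH_\T$ be the groups of H\"older functions, with the
action $n\cdot f=f\circ\alpha^n$. A cocycle is H\"older if each
$c(n,\cdot)$ is. The H\"older cohomology of Theorem~\ref{thm:A} is then
$H^1(\Z^d;\cH_\T)$. We write $\LC(X,V)$ for the group of locally
constant functions $X\to V$.

Locally constant functions are H\"older, and so are characters. To see
the latter, put $|y|_n=\max_j|\langle u^nm_j,y\rangle|$. By
expansiveness and compactness, there are $\varepsilon<1/4$ and $r_0$
such that $|y|_n\le\varepsilon$ on $Q_{r_0}$ implies
$|y|_0\le\varepsilon/2$. Applying this to the multiples $2^iy$, we find
by induction that $|y|_n\le\varepsilon$ on $Q_{ir_0}$ implies
$|y|_0\le2^{-i}\varepsilon$.

\begin{theorem}[\cite{KS}]
\label{thm:KS}
Every real-valued H\"older cocycle of $\alpha$ is cohomologous to a
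homomorphism, with a H\"older transfer function.
\end{theorem}

\begin{lemma}
\label{lem:real}
$H^i(\Z^d;\cH_\R/\LC(X,\R))=0$ for $i=0,1$.
\end{lemma}

\begin{proof}
We must show that $H^i(\Z^d;\LC(X,\R))\to H^i(\Z^d;\cH_\R)$ is bijective
for $i\le1$ and injective for $i=2$. We may complexify. The Haar
integral splits off the constants from both modules. The space
$\LC(X,\C)$ has a basis consisting of the characters of finite order, so
it is the sum of $\C$ and a free $\C[\Z^d]$-module. The case $i=0$ now
follows from ergodicity, and the case $i=1$ from Theorem~\ref{thm:KS}.
The case $i=2$ follows as well if $d\ge3$.

If $d=2$, then $H^2$ is the group of coinvariants. The coinvariants of
the free summand are separated by the functionals
\[
f\longmapsto\sum_{n\in\Z^2}\hat f(u^nm),
\]
where $m$ runs over the nonzero torsion elements of $M$. It suffices to
show that these sums converge absolutely for H\"older $f$, since they
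then define invariant functionals on $\cH_\R\otimes\C$.

Let $|n|>C(r+1)$, with $C$ as in Lemma~\ref{lem:trop}(1). Then there is
a $y\in X(Q_r)$ with $\langle u^nm,y\rangle\ne0$. As $m$ has finite
order, this value is bounded away from $0$ independently of $n$.
Comparing the Fourier coefficients of $f$ and of $f(\cdot+y)$, we get
$|\hat f(u^nm)|\le C'\omega^r$. So the terms decay exponentially in
$|n|$.
\end{proof}

\begin{lemma}
\label{lem:coeff}
Let $V$ be an $R$-module, and let $\Z^d$ act on $\LC(X,V)$ by
$(n\cdot f)(x)=u^nf(\alpha^nx)$. Then $H^0(\Z^d;\LC(X,V)/V)=0$. If $V$
has no $\Z$-torsion, then also $H^1(\Z^d;\LC(X,V)/V)=0$.
\end{lemma}

\begin{proof}
If the class of $f$ is invariant, then $\alpha$ permutes the finitely
many level sets of $f$. By mixing, $f$ is constant.

The functor $V\mapsto\LC(X,V)/V$ is exact. If $V$ is torsion-free, we
embed it in $V_\C=V\otimes\C$ and apply the first assertion to $V_\C/V$.
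This reduces the second assertion to the case of $V_\C$. By Fourier
expansion, $\LC(X,V_\C)/V_\C$ is a direct sum of copies of $V_\C$ that
are permuted freely by $\Z^d$. It is thus an induced module, and its
$H^1$ vanishes.
\end{proof}

\subsection{Affine rigidity}
\label{subsec:affine}
Let $\cA=\T\oplus M\subseteq\cH_\T$ be the module of affine functions.

\begin{theorem}
\label{thm:affine}
If $M$ has no mirror pair, then $H^1(\Z^d;\cA)\to H^1(\Z^d;\cH_\T)$ is
an isomorphism.
\end{theorem}

\begin{proof}
It suffices to filter $\cH_\T/\cA$ by modules whose $H^0$ and $H^1$
vanish. Let $M_{\mathrm t}$ be the $\Z$-torsion submodule of $M$. Then
$\overline M=M/M_{\mathrm t}$ is dual to the identity component
$X^\circ$, and $M_{\mathrm t}$ is dual to $Y=X/X^\circ$. Let
$\cP\subseteq\cH_\T$ be the module of functions
$x\mapsto\langle\mu(x),x\rangle+b(x)$, with $\mu\in\LC(X,M)$ and
$b\in\LC(X,\T)$.

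\smallskip
\noindent\emph{Step 1: the quotient $\cH_\T/\cP$.}
By the Stone--Weierstrass theorem, any $f\in\cH_\T$ is uniformly close
to a map that factors through a Lie quotient of $X$. On each component
of that quotient, a map to $\T$ is homotopic to a character. Hence $f$
is the sum of an element of $\cP$ and a function that lifts to $\R$, and
the lift is again H\"older.

If an element of $\cP$ lifts to $\R$, then each $\mu(x)$ is trivial on
$X^\circ$, so the element is locally constant. Therefore
$\cH_\T/\cP\cong\cH_\R/\LC(X,\R)$, and Lemma~\ref{lem:real} applies.

\smallskip
\noindent\emph{Step 2: the quotient $\cP/\cA$.}
An element of $\cP$ determines $\mu$ modulo $M_{\mathrm t}$, by
restriction to the cosets of $X^\circ$. Writing
$\cA_0=\T\oplus M_{\mathrm t}$, we obtain an exact sequence
\[
0\longrightarrow\LC(Y,\T)/\cA_0\longrightarrow\cP/\cA\longrightarrow
\LC(X,\overline M)/\overline M\longrightarrow0 .
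\]
Lemma~\ref{lem:coeff} applies to the term on the right.

\smallskip
\noindent\emph{Step 3: the quotient $\LC(Y,\T)/\cA_0$.}
Let $W\subseteq\LC(Y\times Y,\T)$ consist of the functions that vanish
on $Y\times0$ and on $0\times Y$. Define
\[
\partial f(x,y)=f(x+y)-f(x)-f(y)+f(0).
\]
Then $\partial$ identifies $\LC(Y,\T)/\cA_0$ with the set of those
$g\in W$ for which the two functions
\begin{equation}
\label{eq:defects}
g(x,y)-g(y,x),\qquad g(x,y)+g(x+y,z)-g(x,y+z)-g(y,z)
\end{equation}
vanish. Indeed, such a $g$ comes from a finite quotient of $Y$, and
abelian extensions by $\T$ split. Since $Y\times Y$ is mixing, $W$ has
no nonzero invariant element. This proves the vanishing of $H^0$.

Let $(c_n)$ be a $1$-cocycle in $\LC(Y,\T)/\cA_0$. Then $(\partial c_n)$
is a locally constant cocycle over $Y\times Y$. The dual module
$M_{\mathrm t}\oplus M_{\mathrm t}$ has no mirror pair, so by
Proposition~\ref{prop:lc} this cocycle is the sum of an affine cocycle
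and a locally constant coboundary. The equivariant projection
\[
g\longmapsto g(x,y)-g(x,0)-g(0,y)+g(0,0)
\]
onto $W$ kills the affine functions. Hence $\partial c_n=n\cdot g-g$ for
some $g\in W$. The functions \eqref{eq:defects} are then invariant. By
mixing they are constant, and they vanish at the origin. So
$g=\partial f$ for some $f$, and $(c_n)$ is the coboundary of the class
of $f$.
\end{proof}

\subsection{Heisenberg cocycles}
\label{subsec:heis}

\begin{theorem}
\label{thm:heis}
If $M$ has a mirror pair, then the locally constant $\T$-valued cocycles
represent infinitely many classes modulo affine cocycles and continuous
coboundaries.
\end{theorem}

\begin{proof}
Apply \S\ref{subsec:adelic} to a mirror pair $\fp$, $\fp'=\fp^*$. The
involution $*$ acts on $\cO$, on $K$, and on $\A$. Let $I$ be the
$\cO$-module of all $f\in K$ with $f\,\Gamma'\,\Gamma'^*\subseteq\Gamma'$.
It contains a unit of $K$. For $f\in I$, the biadditive map
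\[
\beta_f(a,b)=\lambda(fab^*),\qquad a,b\in\A,
\]
is locally constant and $\Z^d$-invariant, and it vanishes on
$\Gamma'\times\Gamma'$. Let $E=\A\times\T$, with $\T$ discrete and with
the product
\[
(a,h)(b,h')=(a+b,\ h+h'+\beta_f(a,b)).
\]
The group $\Z^d$ acts on $E$ by the automorphisms
$(a,h)\mapsto(u^na,h)$, and $\Gamma'\times0$ is an invariant subgroup.
Thus $E/(\Gamma'\times0)$ is a $\T$-bundle over $X'$.

Choose a continuous section $\sigma\colon X'\to\A$ with
$\sigma(x+a)=\sigma(x)+a$ for small $a\in\A$. The resulting cocycle,
\[
c_f(n,x)=-\beta_f\bigl(\sigma(\alpha^nx),\ u^n\sigma(x)-\sigma(\alpha^nx)\bigr),
\]
is additive in $f$. For small $a$ we have $\beta_f(a,\sigma(X'))=0$, so
$\tau(a)$ is left multiplication by $(a,0)$. By \eqref{eq:hol}, the
holonomy of an element $y\in K_v$ is left multiplication by $(y,0)$.
Hence, if all the holonomies of $c_f$ commute, then $\beta_f$ is
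symmetric.

Let $c$ be the pullback of $c_f$ to $X$. Suppose that
$c(n,x)=a(n,x)+b(\alpha^nx)-b(x)$, with $a$ affine and $b$ continuous.
For $y\in X_\chi$, let $\ell(x,y)$ be the value of $c(n,x)-c(n,x+y)$ for
large $\chi(n)$. The difference $a(n,x)-a(n,x+y)$ does not depend on
$x$, and $\alpha^ny\to0$. It follows that $\ell(x,y)-b(x+y)+b(x)$ does
not depend on $x$. So the maps $(x,h)\mapsto(x+y,h+\ell(x,y))$, for all
$\chi$ and $y$, are simultaneously conjugate to translations of
$X\times\T$, and they commute. By Lemma~\ref{lem:AR}, they cover all the
holonomies of $c_f$. Thus $\beta_f$ is symmetric.

By self-duality, there is an $\eta\in\A$ with
$\lambda(a^*)=\lambda(\eta a)$ for all $a$. Then $\beta_f$ is symmetric
if and only if $f=\eta f^*$. Fix a unit $f\in I$, a place $v\in\cV$, and
an $n$ with $\chi_v(n)<0$. Put $f_j=u^{jn}f$ for $j\ge0$. If $c_{f_i}$
and $c_{f_j}$ pull back to the same class, then
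\[
f_j-f_i=\eta(f_j^*-f_i^*).
\]
For fixed $i$ and $j\to\infty$, the left side tends to infinity in
$K_v$, while the right side stays bounded. So each class contains only
finitely many of these cocycles.
\end{proof}

\subsection{An example}

\begin{example}
\label{ex:five}
Let $X$ be the group of all $x\in\F_2^{\Z^2}$ such that
\[
x_{i,j}+x_{i+1,j}+x_{i-1,j}+x_{i,j+1}+x_{i,j-1}=0
\qquad\text{for all }i,j.
\]
Here $M=R/(2,f)$, with $f=1+u_1+u_1^{-1}+u_2+u_2^{-1}=f^*$. The Newton
polygon shows that a factorization of $f$ over $\F_2$ could only be into
two binomials. Since $f$ has five terms, it is irreducible. Its Newton
polygon is two-dimensional, so $f$ divides no $u^n-1$ with $n\ne0$, and
the action is mixing.

Given $x\in X$, let $y_{i,j}=x_{i+1,j}$. The sum of $x_0y_n+x_ny_0$ over
the four neighbors $n$ of the origin is $2x_0y_0=0$. This discrete
Green's identity says exactly that
\[
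c(e_1,x)=x_{0,0}\,x_{1,-1}+x_{0,-1}\,x_{1,0},\qquad
c(e_2,x)=x_{0,0}+x_{-1,0}\,x_{1,0}
\]
define a cocycle with values in $\F_2\cong\frac12\Z/\Z\subset\T$.

The fixed points of $\alpha^{e_2}$ form a group isomorphic to $\F_2^2$.
On its three nonzero elements, $(x_{-1,0},x_{0,0},x_{1,0})$ equals
$(1,1,0)$, $(0,1,1)$, and $(1,0,1)$, and $c(e_2,x)=1$ each time. As
$c(e_2,0)=0$, the restriction of $c(e_2,\cdot)$ to this group is not
affine. A coboundary does not change this restriction. Hence $c$ is not
cohomologous to an affine cocycle.
\end{example}

\section{Cocycles with values in discrete groups}
\label{sect:discrete}

In this section $X$ is again totally disconnected. We construct $c_M$ in
\S\ref{subsec:cover} and the cocycles with free holonomy in
\S\ref{subsec:amalgam}, and then prove Theorem~\ref{thm:B}.

\subsection{Coverings}
\label{subsec:cover}
A \emph{covering} of $X$ is a locally compact group $E$ with a
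$\Z^d$-action by automorphisms, together with a continuous, open,
equivariant epimorphism $E\to X$ whose kernel $\Gamma$ is discrete. Then
\[
P_E=E\rtimes\Z^d
\]
is a $(\Gamma\rtimes\Z^d)$-bundle over $X$, on which $\Z^d$ acts by left
multiplication.

\begin{lemma}
\label{lem:left}
Every holonomy of $P_E$ is left multiplication by an element of $E$. If
$\tilde y\in E$ lies over $y\in X_\chi$, and $n\cdot\tilde y\to1$ as
$\chi(n)\to\infty$, then $L_\chi(y)$ is left multiplication by
$\tilde y$.
\end{lemma}

\begin{proof}
The group $E$ is totally disconnected, so it has a compact open subgroup
$\widetilde U$ that meets $\Gamma$ trivially. Trivialize $P_E$ by a
$\widetilde U$-equivariant section $X\to E$. If
$\tilde z\in\widetilde U$ lies over $z$, then $\tau(z)$ is left
multiplication by $\tilde z$. Both claims follow from \eqref{eq:hol}.
\end{proof}

\begin{proposition}
\label{prop:univ}
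There is an abelian covering $E_M$ with kernel $\Gamma_M$ such that
every abelian covering, with kernel $\Gamma$, is isomorphic to the
pushout of $E_M$ along a unique $R$-linear map $\Gamma_M\to\Gamma$.
\end{proposition}

Here isomorphisms are required to be the identity on $X$ and on
$\Gamma$.

\begin{proof}
By Yoneda's lemma, it suffices to identify the isomorphism classes of
abelian coverings with kernel $\Gamma$ with $\Hom_R(\Gamma_M,\Gamma)$,
naturally in $\Gamma$.

Write $M=F/\Omega$ with $F=R^l$. Give $F^\vee=\Hom(F,\Z)$ and
$\Omega^\vee=\Hom(\Omega,\Z)$ the topology of pointwise convergence.
Since $M$ has finite exponent, each element of $\Omega^\vee$ extends to
a rational-valued homomorphism on $F$, which we may reduce modulo $\Z$.
This gives an equivariant exact sequence of topological groups,
\[
0\longrightarrow F^\vee\longrightarrow\Omega^\vee\longrightarrow X\longrightarrow0 .
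\]
Both $F^\vee$ and $\Omega^\vee$ are products of copies of $\Z$. The
continuous homomorphisms from them to $\Gamma$ form the modules
$F\otimes\Gamma$ and $\Omega\otimes\Gamma$, on which $n$ acts as
$u^{-n}\otimes u^n$. As $F$ and $\Omega$ are free abelian, Poincar\'e
duality and \cite[Prop.~III.2.2]{Br} give
\[
H^i(\Z^d;F\otimes\Gamma)=0\ \text{ for } i=0,1,\qquad
H^1(\Z^d;\Omega\otimes\Gamma)\cong\Tor^R_{d-1}(\Omega,\Gamma).
\]

Let $E$ be an abelian covering with kernel $\Gamma$. The map
$\Omega^\vee\to X$ lifts to a continuous homomorphism
$\ell\colon\Omega^\vee\to E$. Indeed, $E\to X$ splits over an open
subgroup, and this defines $\ell$ on the product of all but finitely
many of the factors $\Z$. On the remaining factors we lift arbitrarily.
Then $\kappa_n=n\cdot\ell-\ell$ is a $1$-cocycle in
$\Omega\otimes\Gamma$, and its class does not depend on $\ell$.

Conversely, let $(\kappa_n)$ be such a cocycle. Its restriction to
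$F^\vee$ is the coboundary of a unique $w\in F\otimes\Gamma$. Put
\[
E=(\Omega^\vee\times\Gamma)\big/\{(\varphi,-w(\varphi))\mid\varphi\in F^\vee\},
\qquad
n\cdot(\varphi,\gamma)=(n\varphi,\ n\gamma+\kappa_n(n\varphi)).
\]
This is an abelian covering with kernel $\Gamma$ and cocycle
$(\kappa_n)$. If $(\kappa_n)$ came from a covering and a lift $\ell$,
then $w$ is the restriction of $\ell$, and
$(\varphi,\gamma)\mapsto\ell(\varphi)+\gamma$ identifies $E$ with that
covering. The isomorphism classes therefore correspond to
$\Tor^R_{d-1}(\Omega,\Gamma)\cong\Tor^R_d(M,\Gamma)$.

The ring $R$ is regular of dimension $d+1$, and no maximal ideal is
associated to $M$. By the Auslander--Buchsbaum formula, $M$ has a
resolution $0\to F_d\to\cdots\to F_0$ by finitely generated projective
modules. Hence
\[
\Tor^R_d(M,\Gamma)=\ker(F_d\otimes_R\Gamma\to F_{d-1}\otimes_R\Gamma)
=\Hom_R(\Ext^d_R(M,R),\Gamma).\qedhere
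\]
\end{proof}

Let $P_M=P_{E_M}$, and let $c_M\colon\Z^d\times X\to\pi_M$ be its
cocycle with respect to a continuous section $X\to E_M$. The
$\Z^d$-component of $c_M(n,x)$ is $n$.

\begin{lemma}
\label{lem:full}
$\cG(P_M)=E_M$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:hol} and~\ref{lem:left}, the group $E'=\cG(P_M)$ is
an open invariant subgroup of $E_M$ that maps onto $X$. So $E_M$ is the
pushout of $E'$ along the inclusion $E'\cap\Gamma_M\subseteq\Gamma_M$.
By Proposition~\ref{prop:univ}, the identity of $\Gamma_M$ factors
through this inclusion. Thus $\Gamma_M\subseteq E'$, and $E'=E_M$.
\end{proof}

\subsection{Opposite directions}
\label{subsec:amalgam}

\begin{proposition}
\label{prop:wild}
If $D(M)$ contains both $\chi$ and $-\chi$, then conditions \textup{(iii)}
and \textup{(iv)} of Theorem~\ref{thm:B} fail.
\end{proposition}

\begin{proof}
Apply \S\ref{subsec:adelic} to curves $\fp$ and $\fp'$ that have places
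$v$ and $w$ with $\chi_v=a\chi$ and $\chi_w=-b\chi$, where $a,b>0$. Fix
an integer $r$, and put
\[
A_i=\{(y,z)\in K_v\times K_w\mid v(y)\ge ai,\ w(z)\ge b(r-i)\},\qquad i\in\Z .
\]
These are compact open subgroups, and $u^nA_i=A_{i+\chi(n)}$. Let $G_r$
be the amalgam of the line of groups $(A_i)_{i\in\Z}$ along the
subgroups $A_i\cap A_{i+1}$. Every element of $G_r$ centralizes an open
subgroup of $A_0$. Hence $G_r$ is a locally compact group in which each
$A_i$ is open, and $\Z^d$ acts on it by automorphisms. The natural map
$G_r\to K_v\times K_w$ is surjective and is a local isomorphism. So
\[
E_r=G_r\times\prod_{v'\in\cV\setminus\{v,w\}}K_{v'}
\]
is a covering of $X'$. Let $P_r$ be the pullback of $P_{E_r}$ to $X$.

An element $y\in K_v$ lies in $A_i$ for all sufficiently negative $i$,
and an element $z\in K_w$ lies in $A_i$ for all sufficiently large $i$.
This embeds $K_v$ and $K_w$ equivariantly in $G_r$. By
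Lemma~\ref{lem:left}, the holonomies $L_\chi(y)$ and $L_{-\chi}(z)$ of
$P_{E_r}$ are left multiplication by $y$ and by $z$.

Split the amalgam over the edge group $A_0\cap A_1$. Then $K_v$ lies on
one side and $K_w$ on the other. Let $Y_0\subset K_v$ and
$Z_0\subset K_w$ be finite subgroups whose nonzero elements satisfy
\begin{equation}
\label{eq:free}
v(y)\le0,\qquad w(z)<br .
\end{equation}
These subgroups meet the edge group trivially. By the normal form
theorem, they generate the free product $Y_0*Z_0$ in $G_r$.

Choose them with $|Y_0|\ge3$ and $|Z_0|\ge2$. By Lemma~\ref{lem:AR}, the
corresponding holonomies are covered by holonomies of $P_r$. The
commutator subgroup of the group that these generate preserves the fiber
of $P_r$ over $0$. Its image in the automorphism group of this fiber is
the commutator subgroup of $Y_0*Z_0$, a non-abelian free group. If the
cocycle of $P_r$ takes values in a subgroup $H_0$ in some
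trivialization, then by \eqref{eq:taun} this free group embeds in $H_0$.
So (iv) fails.

Now suppose that there is a fundamental cocycle, and let $\rho$ be its
constant from Section~\ref{sect:hol}. By parts \eqref{h2} and
\eqref{h4} of Lemma~\ref{lem:hol}, in \emph{every} bundle over $X$ the
holonomies $L_\chi(\tilde y)$ and $L_{-\chi}(\tilde z)$ commute whenever
\[
\tilde y\in X(\chi\ge s),\qquad \tilde z\in X(-\chi\ge-s-2\rho_\chi).
\]
Take $y\in K_v$ with $v(y)=0$, and lift its image in $X'$ to some
$\tilde y\in X(\chi\ge s)$. By Lemma~\ref{lem:AR}, a nonzero $z\in K_w$
of sufficiently large valuation has a lift $\tilde z$ as above. Finally,
choose $r$ with $br>w(z)$. Then \eqref{eq:free} holds, so the two
holonomies do not commute in $P_r$. This contradiction shows that (iii)
fails.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:discrete}
Conditions \textup{(i)--(iv)} of Theorem~\ref{thm:B} are equivalent. If
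they hold, then every cocycle with values in a discrete group $H$ is
cohomologous to $\theta\circ c_M$ for a homomorphism
$\theta\colon\pi_M\to H$, which is unique up to conjugacy.
\end{theorem}

\begin{proof}
The complement of the $\Sigma$-invariant of $M_1$ consists of the
directions of the valuations on $R/\ann(M_1)$, so it equals $D(M)$; see
\cite{BS81,BG}. By \cite[Thm.~A]{BS80}, the group $M_1\rtimes\Z^d$ is
finitely presented if and only if this complement contains no pair of
antipodal points. Thus (i) and (ii) are equivalent. By
Proposition~\ref{prop:wild}, each of (iii) and (iv) implies (i). Since
$\pi_M$ is metabelian, it remains to deduce the last assertion from (i).

Let $P$ be an $H$-bundle. For each direction $\chi$, at least one of
$\pm\chi$ lies outside $D(M)$. By Proposition~\ref{prop:commute} with
$Y=X$, and by Lemma~\ref{lem:hol}\eqref{h3}, the group $\cG=\cG(P)$ is
abelian. Topologize it so that $\tau(U)$ is a compact open subgroup,
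with $U$ as in Lemma~\ref{lem:hol}\eqref{h5}. Conjugation by $\ta^n$ is
continuous, because it sends $\tau(y)$ to $\tau(\alpha^ny)$ for small
$y$. So $\cG$ is an abelian covering of $X$. Let $\Gamma$ be its kernel.

The group $\cG\rtimes\Z^d$ acts on $P$, commuting with $H$, and
$\Gamma\rtimes\Z^d$ preserves the fiber over $0$. Fix a point $p_0$ in
this fiber. The formula $gp_0=p_0\theta_0(g)$ defines a homomorphism
$\theta_0\colon\Gamma\rtimes\Z^d\to H$, and $g\mapsto gp_0$ is a
morphism $P_\cG\to P$ along $\theta_0$. Proposition~\ref{prop:univ}
gives a morphism $P_M\to P_\cG$. The composite proves the existence of
$\theta$.

For uniqueness, let $\phi,\phi'\colon P_M\to P$ be morphisms along
$\theta$ and $\theta'$, and write $\phi'(1)=\phi(1)h$. Both morphisms
intertwine the holonomies and the actions of $\Z^d$. By
Lemma~\ref{lem:full}, these together act transitively on $P_M$. Hence
$\phi'(g)=\phi(g)h$ for all $g\in P_M$. Taking $g\in\pi_M$, we get
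$\theta'(g)=h^{-1}\theta(g)h$.
\end{proof}

\begin{corollary}
\label{cor:super}
The following are equivalent.
\begin{enumerate}
\item Every cocycle with values in a discrete group is cohomologous to a
homomorphism.
\item $\Ext^d_R(M,R)=0$.
\item $\depth M_\fm\ge2$ for all maximal ideals $\fm$ in the support
of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $M$ has projective dimension at most $d$, so (2) says that
its projective dimension is less than $d$. All maximal ideals of $R$
have height $d+1$. Thus (2) and (3) are equivalent, by the
Auslander--Buchsbaum formula.

If (3) holds, then $\dim R/\fp\ge2$ for every associated prime $\fp$. So
$D(M)$ is empty and $\pi_M=\Z^d$, and Theorem~\ref{thm:discrete} gives
(1). Conversely, (1) implies condition (iv) of Theorem~\ref{thm:B}.
Applying (1) and the uniqueness statement to $c_M$ itself, we find that
the identity of $\pi_M$ is conjugate to a homomorphism that factors
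through $\Z^d$. Hence $\Gamma_M=0$.
\end{proof}

\subsection{Examples}
In each example $M=R/(2,f)$, where $f$ is irreducible over $\F_2$ and
has a Newton polytope of full dimension, so that the action is mixing.
When $d=2$, the set $D(M)$ consists of the inner normals to the edges of
the Newton polygon, and the Koszul resolution gives $\Gamma_M\cong M$.

\begin{example}
For Ledrappier's shift, $f=1+u_1+u_2$, and the Newton polygon is a
triangle. The cocycles with values in a discrete group $H$ are therefore
classified by the conjugacy classes of homomorphisms
\[
\F_2\bigl[u^{\pm1},(1+u)^{-1}\bigr]\rtimes\Z^2\longrightarrow H,
\]
where the generators of $\Z^2$ act as multiplication by $u$ and by
$1+u$.
\end{example}

\begin{example}
Let $f=1+u_1+u_1^2+(1+u_1)u_2$. Its Newton polygon has two parallel
edges but is not centrally symmetric, so $M$ has no mirror pair. Every
$\T$-valued H\"older cocycle is cohomologous to an affine one. Yet the
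action has no fundamental cocycle, and it has cocycles whose holonomy
groups contain non-abelian free groups.
\end{example}

\begin{example}
Let $d=3$ and $f=1+u_1+u_2+u_3$. The action has zero entropy and no
nonzero homoclinic point. Since $M$ has projective dimension two,
Corollary~\ref{cor:super} shows that every cocycle with values in a
discrete group is cohomologous to a homomorphism.
\end{example}

\end{document}
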